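\documentclass{llncs}
\usepackage{amsmath,amssymb}
\spnewtheorem{obs}{Observation}{\bfseries}{\itshape}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cmp}{\mathit{cmp}}
\newcommand{\upd}{\mathit{upd}}
\newcommand{\hide}{\mathit{hide}_A(AT_\B @ W)}
\newcommand{\parbf}[1]{\smallskip\noindent\textbf{#1.}}
\title{Bounded Synthesis of Register Transducers\\ by a Cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Reactive synthesis turns a specification into a system that meets it.
When the system handles data from an infinite domain, it can be modelled as a register transducer and specified by a universal register automaton.
Khalimov, Maderbacher, and Bloem~\cite{KMB} proved that synthesis is decidable once the number of transducer registers is given, by a reduction to Boolean synthesis.
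We give a simpler proof.
Our Boolean specification just executes the $k$ registers of the automaton and the transducer on the values $0,\dots,k$, and it is correct by the pigeonhole principle.
We recover the original theorem in full, including the size of the Boolean specification.
The same proof covers universally quantified temporal formulas.
\end{abstract}

\section{Introduction}

A reactive synthesizer receives a description of the allowed behaviours and returns a system that has no others.
The classical algorithms need a finite alphabet, whereas systems pass around identifiers, addresses, and other data.
Register transducers model such systems: they test a data-input for equality with their registers, may store it, and output the content of a register.

In~\cite{KMB}, the authors reduced synthesis of transducers with a given number of registers, from universal co-B\"uchi register automata, to Boolean synthesis.
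They strip the automaton of its data, restore consistency with a verifier that tracks partitions of the registers, take a product with an automaton for all transducer behaviours, rewrite the output guards, and hide signals.
Khalimov and Kupferman~\cite{KK} later treated bounded environments as well.
The shortest proof we know is by Exibard, Filiot, and Reynier~\cite{EFR}; it is generalised to other domains in~\cite{EFK}.
They prove a transfer theorem from data specifications to languages of transducer actions.
To show that the resulting language is $\omega$-regular, they build a register automaton that relates actions to data-words, intersect it with the complemented specification, and apply the result that erasing the data from a non-deterministic register language leaves an $\omega$-regular language.

We prove the theorem with one construction and one short lemma.
The proof needs no intermediate register automaton, no closure or projection theorem, and no description of which sequences of guards are consistent.
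It combines two old ideas.

The first idea is that a universal automaton can quantify over inputs that the system does not see, as in synthesis with incomplete information~\cite{KV}.
Our automaton reads transducer actions, like those of~\cite{KMB,KK,EFR}, but it branches over the actual data-inputs and keeps the actual register values in its state.
The second idea is the cutoff of Kaminski and Francez~\cite[Prop.~4]{KF}: values can be renamed so that $k$ registers only ever meet $k+1$ of them.
The renaming argument is theirs, for finite words; we give it in full for infinite paths.
Our contribution is to see that these two ideas suffice.
In~\cite{KMB} the cutoff serves for model checking only, and Remark~1 there describes an obstacle to using it for synthesis.

In the second part, we note that the proof also handles the universally quantified temporal logic for which~\cite{KMB} gives an incomplete procedure.

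\section{Definitions}

The models are those of~\cite{KMB}, in lighter notation.
Let $\D$ be an infinite \emph{data-domain}.
We name some of its elements $0,1,2,\dots$, where $0$ is the initial value of all registers.
Let $\B=\{\mathit{true},\mathit{false}\}$ and $[m]=\{1,\dots,m\}$.
For $d\in\D$, $v\in\D^m$, and $a\in\B^m$:
\begin{itemize}
\item $\cmp(d,v)=(d=v[1],\dots,d=v[m])\in\B^m$ is the \emph{guard} that $d$ satisfies;
\item $\upd(v,a,d)\in\D^m$ is $v$ with $d$ written at the positions where $a$ is true.
\end{itemize}

\subsection{Register Automata}

Let $I$ and $O$ be disjoint finite sets of Boolean inputs and outputs.
A \emph{data-word} is an infinite sequence of letters $(l,d,e)\in 2^{I\cup O}\times\D^2$, where $d$ is the data-input and $e$ is the data-output.

A \emph{universal co-B\"uchi $k_A$-register automaton} $A$ has a finite set of states $Q$, an initial state $q_0$, a set $F\subseteq Q$, and a transition function
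\[
\delta: Q\times 2^{I\cup O}\times\B^{k_A}\times\B^{k_A}\to 2^{\B^{k_A}\times Q}.
\]
Its \emph{configurations} are the pairs $(q,u)\in Q\times\D^{k_A}$. Its \emph{steps} are
\[
(q,u)\xrightarrow{l,d,e}\big(q',\upd(u,b,d)\big)
\quad\text{for } (b,q')\in\delta\big(q,l,\cmp(d,u),\cmp(e,u)\big).
\]
A \emph{path} is an infinite sequence of consecutive steps from $(q_0,0^{k_A})$.
It is \emph{rejecting} if it visits $F$ infinitely often.
The language $L(A)$ consists of the words that label no rejecting path.
We use the same terms for register-less universal co-B\"uchi automata, whose state sets may be infinite.

\subsection{Register Transducers}

A \emph{$k_T$-register transducer} $T$ has a finite or infinite set of states $S$, an initial state $s_0$, and a transition function
\[
\tau: S\times 2^I\times\B^{k_T}\to 2^O\times[k_T]\times\B^{k_T}\times S.
\]
Given Boolean inputs $i$ and a guard $g$, it chooses Boolean outputs $o$, a register $n$ to output, and the registers $a$ that store the data-input.
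Let $\Sigma$ be the finite set of all such tuples $(i,g,o,n,a)$.

The \emph{Boolean associate} $T_\B$ is $\tau$ read as an ordinary Mealy machine.
Its words are the sequences $(i_j,g_j,o_j,n_j,a_j)_{j\ge0}\in\Sigma^\omega$ for which there are states $s_1,s_2,\dots$ with $\tau(s_j,i_j,g_j)=(o_j,n_j,a_j,s_{j+1})$ for all $j$.
A \emph{Boolean transducer} is any Mealy machine with inputs $(i,g)$ and outputs $(o,n,a)$.
Thus, every Boolean transducer is the associate of a register transducer with the same states.

The \emph{words of $T$} are the data-words $(i_j\cup o_j,\,d_j,\,v_j[n_j])_{j\ge0}$ obtained from a word of $T_\B$, data-inputs $d_j\in\D$, and register values $v_j\in\D^{k_T}$ such that
\begin{equation}\label{eq:T}
v_0=0^{k_T},\qquad g_j=\cmp(d_j,v_j),\qquad v_{j+1}=\upd(v_j,a_j,d_j)\qquad\text{for all } j.
\end{equation}
We write $T\models A$ if all words of $T$ are in $L(A)$, and likewise for Boolean transducers and automata over $\Sigma$.

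\subsection{Synthesis Problem}\label{sec:problem}

The \emph{bounded synthesis problem} is as follows.
\begin{itemize}
\item Given: a universal co-B\"uchi register automaton $A$ over $I$ and $O$, and $k_T\ge1$.
\item Return: a $k_T$-register transducer $T\models A$, or report that there is none.
\end{itemize}
The target of the reduction is \emph{Boolean synthesis}, whose solution is classical~\cite{BL,PR}.
Given an $m$-state universal co-B\"uchi automaton over $\Sigma$, one can decide whether some Boolean transducer satisfies it, and if so construct a finite-state one, in time $\mathit{synth}(m)\le 2^{\mathrm{poly}(m)}\cdot\mathrm{poly}(|\Sigma|)$.

\section{Solving the Bounded Synthesis Problem with a Cutoff}

Fix $A$ and $k_T$. Let $k=k_A+k_T$ and $\K=\{0,\dots,k\}$.
The proof has two steps.
(\textbf{1})~For a set $\E$ of data-values, we define an automaton $H_\E$ that executes the transducer's actions, together with $A$, on inputs from $\E$.
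The automaton $H_\D$ is the right Boolean specification by definition, but it is infinite.
(\textbf{2})~We show that the finite automaton $H_\K$ has the same language.

\subsection{Moving the Registers into the Specification ($H_\E$)}

Let $0\in\E\subseteq\D$.
The register-less universal co-B\"uchi automaton $H_\E$ over $\Sigma$ is defined as follows.
\begin{itemize}
\item The states are $Q\times\E^{k_A}\times\E^{k_T}$, and $(q_0,0^{k_A},0^{k_T})$ is initial.
\item The co-B\"uchi set consists of the states whose $Q$-component is in $F$.
\item There is a transition $(q,u,v)\xrightarrow{(i,g,o,n,a)}(q',u',v')$ iff some $d\in\E$, called an \emph{input} of the transition, satisfies
\[
g=\cmp(d,v),\qquad v'=\upd(v,a,d),\qquad
(q,u)\xrightarrow{i\cup o,\,d,\,v[n]}(q',u')\text{ in }A.
\]
\end{itemize}

\begin{obs}\label{obs:unfold}
For every $k_T$-register transducer $T$: \ $T\models A\Leftrightarrow T_\B\models H_\D$.
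\end{obs}
\begin{proof}
Each side fails iff there are a word $(i_j,g_j,o_j,n_j,a_j)_j$ of $T_\B$, values $d_j$ and $v_j$ satisfying~\eqref{eq:T}, and a rejecting path $(q_j,u_j)_j$ of $A$ on $(i_j\cup o_j,d_j,v_j[n_j])_j$.
On the left, this is the definition of the words of $T$.
On the right, it is the definition of $(q_j,u_j,v_j)_j$ being a rejecting path of $H_\D$ with inputs $d_j$.
\qed
\end{proof}

\subsection{Restricting the Data-Domain ($H_\K$)}

A permutation $\rho$ of $\E$ acts on a state of $H_\E$ by renaming its $k$ values.
Renaming does not affect $\cmp$, and it commutes with $\upd$ and with selecting $v[n]$.
This gives the following, whether or not $\rho$ fixes $0$.

\begin{obs}\label{obs:rename}
If $x\xrightarrow{\sigma}x'$ is a transition of $H_\E$ with input $d$, then $\rho(x)\xrightarrow{\sigma}\rho(x')$ is a transition of $H_\E$ with input $\rho(d)$.
\end{obs}

\begin{lemma}\label{lem:cutoff}
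$L(H_\K)=L(H_\D)$.
\end{lemma}
\begin{proof}
A rejecting path of $H_\K$ is also a rejecting path of $H_\D$.

Conversely, take a rejecting path $x_0\xrightarrow{\sigma_0}x_1\xrightarrow{\sigma_1}\cdots$ of $H_\D$ with inputs $d_0,d_1,\dots$.
We move the inputs into $\K$ one at a time.
At stage $j$, the inputs before $d_j$ are in $\K$, hence so are all values in $x_j$.
If $d_j\in\K$, do nothing.
Otherwise, choose $c\in\K$ that does not occur in $x_j$; it exists because $x_j$ holds at most $k$ values.
Swap the two values $c$ and $d_j$ throughout the suffix $x_j,d_j,x_{j+1},d_{j+1},\dots$.
Neither occurs in $x_j$, so $x_j$ is unchanged.
By Observation~\ref{obs:rename} we still have a path, and now its input number $j$ is in $\K$.

After stage $j$, none of $x_j$, $d_j$, $x_{j+1}$ changes again, so their final values form a path of $H_\K$.
No stage changes a letter or a $Q$-component.
Hence this path reads the same word and is rejecting.
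\qed
\end{proof}

For example, let $k_A=k_T=1$, and consider a path on which $A$ stores only the first input and the transducer stores every input.
If we always choose the least $c$, the inputs $5,6,7,8,9,\dots$ become $1,0,2,0,2,\dots$.
In both sequences, each input differs from both registers at the moment it is read.

\subsection{Synthesis Using $H_\K$}

Observation~\ref{obs:unfold} and Lemma~\ref{lem:cutoff} together prove the main theorem.

\begin{theorem}\label{thm:main}
Let $A$ be a universal co-B\"uchi register automaton and $k_T\ge1$.
For every $k_T$-register transducer $T$, we have $T\models A\Leftrightarrow T_\B\models H_\K$.
In particular,
\[
(\exists T: T\models A)~\Leftrightarrow~(\exists T_\B: T_\B\models H_\K).
\]
\end{theorem}

The automaton $H_\K$ has $|Q|\cdot(k+1)^k$ states, and its transitions can be listed straight from the definition.
Applying Boolean synthesis to it gives:

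\begin{corollary}
Bounded synthesis is decidable.
Every realizable instance has a finite-state solution, and one can be computed.
\end{corollary}

\begin{remark}[Cutoffs and synthesis]
The attempt in~\cite[Remark~1]{KMB} lets the synthesized machine maintain the register values.
That machine must see the data-input in order to store it, yet must not let the value influence its control, and this is the obstacle found there.
Here the specification maintains the values.
No letter of $\Sigma$ contains a data-value, so the conflict does not arise.
\end{remark}

\subsection{Recovering the Original Bound and Automaton ($\widetilde H$)}

The reduction is complete.
The automaton of~\cite{KMB} is somewhat smaller than $H_\K$, and the standard symmetry reduction~\cite{ES} removes the difference.

Call two states of $H_\K$ equivalent if a permutation of $\K$ maps one to the other.
Let $\widetilde H$ be the quotient: its states are the classes, and its initial state, co-B\"uchi set, and transitions are the images of those of $H_\K$.

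\begin{obs}\label{obs:quotient}
$L(\widetilde H)=L(H_\K)$.
\end{obs}
\begin{proof}
A path of $H_\K$ projects to a path of $\widetilde H$.
Conversely, let $C_0\xrightarrow{\sigma_0}C_1\xrightarrow{\sigma_1}\cdots$ be a path of $\widetilde H$, and let $x_0\in C_0$ be the initial state of $H_\K$.
Given $x_j\in C_j$, take a transition $y\xrightarrow{\sigma_j}y'$ with $y\in C_j$ and $y'\in C_{j+1}$, and a permutation with $\rho(y)=x_j$.
By Observation~\ref{obs:rename}, the state $x_{j+1}=\rho(y')\in C_{j+1}$ continues the path.
Both directions preserve the letters and the $Q$-components.
\qed
\end{proof}

A tuple in $\K^k$ partitions the $k$ registers by equality of values, and every partition arises.
Two tuples are related by a permutation iff they give the same partition, since a bijection between subsets of $\K$ extends to a permutation.
So $\widetilde H$ has $|Q|\cdot B_k$ states, where the Bell number $B_k$ is less than $(0.792k/\ln(k+1))^k$~\cite[Thm.~2.1]{BT}.
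This is the state count from which~\cite{KMB} derives its running time.

\begin{corollary}
Bounded synthesis can be solved in time $\mathit{synth}(|Q|\cdot B_k)$, after a construction that takes time polynomial in $|Q|\cdot(k+1)^k\cdot|\Sigma|$.
\end{corollary}

\parbf{The literal statement}
Lemma~1 and Theorem~1 of~\cite{KMB} are our Theorem~\ref{thm:main} with a particular automaton, $\hide$, in place of $H_\K$.
We check that this automaton is $\widetilde H$, using only its definition.
Its states are the pairs $(\pi,q)$, where $\pi$ partitions the $k$ registers.
(We omit the states containing the sink of $T^{\mathit{all}}$, because the definition of $AT_\B@W$ deletes all transitions that enter them from other states.)
It starts in $q_0$ with the one-block partition, and its co-B\"uchi set is given by $q\in F$.
It moves from $(\pi,q)$ to $(\pi',q')$ on $(i,g,o,n,a)$ iff there are guards $\gamma=(\gamma^A,g)$ and $\eta=(\eta^A,\eta^T)$ in $\B^{k_A}\times\B^{k_T}$, and $b\in\B^{k_A}$, such that:
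\begin{enumerate}
\item each of $\gamma$, $\eta$ is true on exactly one block of $\pi$ or nowhere, and $\eta^T[n]$ is true;
\item $(b,q')\in\delta(q,i\cup o,\gamma^A,\eta^A)$;
\item two registers share a block of $\pi'$ iff $(b,a)$ stores into both, or into one while $\gamma$ is true on the other, or into neither while they share a block of $\pi$.
\end{enumerate}
Let $z=(u,v)\in\K^k$ have partition $\pi$.
Item~1 says that $\gamma=\cmp(d,z)$ for some $d\in\K$, and that $\eta=\cmp(v[n],z)$.
Item~2 is then the step of $A$, and item~3 says that $\pi'$ is the partition of $\upd(z,(b,a),d)$.
These are exactly the transitions of $\widetilde H$.
By Observation~\ref{obs:quotient}, Theorem~\ref{thm:main} thus holds for $\hide$.

\section{Using Temporal Logic with the Cutoff}

A \emph{$\forall$LTL(EQ) formula}~\cite{KMB} has the form $\Phi=\forall y_1\dots y_m.\,\mathit{cond}.\,\varphi$.
Here $\mathit{cond}$ is a conjunction of inequalities $y_r\ne y_s$, and $\varphi$ is an LTL formula over $I\cup O$ and the atoms ``the data-input equals $y_r$'' and ``the data-output equals $y_r$''.
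A data-word satisfies $\Phi$ if it satisfies $\varphi$ under every valuation $u\in\D^m$ that satisfies $\mathit{cond}$.

Treat the atoms as propositions and translate $\varphi$ into an equivalent universal co-B\"uchi automaton, the dual of a B\"uchi automaton for $\neg\varphi$~\cite{VW}.
As in~\cite[Sect.~4.3]{KMB}, read the result as an automaton $A$ with $k_A=m$ registers that never stores.
A data-word violates $\Phi$ iff $A$ has a rejecting path on it from some $(q_0,u)$ with $u$ satisfying $\mathit{cond}$.
The incomplete step in~\cite{KMB} is the removal of this initial guess, and we can skip it.
Define $H^\Phi_\E$ like $H_\E$, but with initial states $(q_0,u,0^{k_T})$ for all $u\in\E^m$ satisfying $\mathit{cond}$.

\begin{theorem}
For every $k_T$-register transducer $T$: all words of $T$ satisfy $\Phi$ iff $T_\B\models H^\Phi_\K$.
\end{theorem}
\begin{proof}
The proof of Observation~\ref{obs:unfold} is unchanged.
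In the proof of Lemma~\ref{lem:cutoff}, first rename the whole path by a permutation of $\D$ that fixes $0$ and sends the at most $m\le k$ values of $u$ into $\K$.
This preserves $\mathit{cond}$, so the path now starts in an initial state of $H^\Phi_\K$.
The stages then proceed as before.
\qed
\end{proof}

We include this to illustrate the proof and do not claim that the decidability is new.
Dauvier, Filiot, and Reynier~\cite{DFR} study register-bounded synthesis for a related logic, constraint LTL with invisible variables.

\section{Conclusion}

We reproved the reduction of~\cite{KMB} by keeping concrete register values in the Boolean specification, where the model-checking cutoff applies directly.
The proof never changes the sequence of states of $A$, so it applies equally to parity acceptance.
It does rely on swapping two values, and so does not cover ordered domains, for which we refer to~\cite{EFK}.

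\end{document}
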